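\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\W{{\mathbb W}}
\def\h{{\mathfrak h}}
\def\F{{\mathcal F}}
\def\one{{\mathbf 1}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1:\ }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Ground states for the quantum friction model without infrared condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study the quantized Bruneau--De Bi\`evre model of a particle moving through a homogeneous medium. When the friction is linear, the infrared condition fails and there is no ground state in Fock space. We prove that a ground state nevertheless exists in a coherent representation, for every strength of the coupling and every binding potential, confining or not. Only finitely many inequivalent coherent representations have this property, and only one if the friction is weak. Their infrared tail is the static field of the particle, averaged over the ground state itself.

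\section{Introduction}

In \cite{BDB}, Bruneau and De Bi\`evre proposed a Hamiltonian description of friction. A particle in $\R^d$ crosses a continuum of independent $n$-dimensional membranes, one at each point $x$. The quantized model is
\begin{align*}
H={}&-\Delta+V+\int dx\,dk\,|k|\,a^*(x,k)a(x,k)\\
&+\int dx\,dk\,\rho_1(x-Q)\frac{\hat\rho_2(k)}{\sqrt{2|k|}}\big(a^*(x,k)+a(x,k)\big).
\end{align*}
A slow classical particle of velocity $v$ feels a drag proportional to $\hat\rho_2(0)^2|v|^{n-2}$. The friction is thus linear when $n=3$ and $\hat\rho_2(0)\neq0$.

Bruneau \cite{B} proved that $H$ has a ground state if $V$ is confining and
\begin{equation}\tag{IR}
\int_{\R^n}dk\,\frac{|\hat\rho_2(k)|^2}{|k|^3}<+\infty .
\end{equation}
For $n\geq3$, this condition excludes exactly the case of linear friction. For that case \cite{B} contains a non-existence result, under the assumption $\hat\rho_1(0)\neq0$. The case $V=0$ is studied in \cite{DFS}.

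In the Nelson model, the same obstruction disappears if one shifts the field by the static field of a classical particle at rest \cite{A,LMS,Pa}. As observed in \cite[Sect.~6]{B}, this does not regularize the friction model. The reason is that here the infrared singularity of the coupling depends on the position of the particle.

Our aim is to remove (IR) from the existence theorem. We show that there is always a shift of the field after which the Hamiltonian has a ground state (Theorem \ref{thm:exist}). No smallness or symmetry is assumed, and confinement is replaced by the binding condition of \cite{GLL}. We then describe the shifts with this property (Theorem \ref{thm:class}). In particular, under the binding condition, (IR) is necessary and sufficient for a ground state in Fock space, whatever the value of $\hat\rho_1(0)$. This last statement is close to what known methods give \cite{GLL,DG}. The main new result is existence for linear friction.

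The closest earlier work concerns the Ohmic spin-boson model, which has the same type of singularity. There, a symmetry gives a ground state in Fock space at small coupling \cite{HH,BBKM}, and this ground state disappears at large coupling \cite{BHKP}. For finite-level systems without symmetry, a construction of ground states in a coherent representation at small coupling is proposed, without proof, in \cite[Sect.~1.3]{BBKM}. Spohn \cite{Sp} studied algebraic ground states at all couplings, and found that the expected number of bosons diverges at the critical one. We should therefore not count on the bound for this number on which the proof of \cite{B} rests.

We use instead Gibbs measures on Brownian paths, as was done for the Nelson model in \cite{BHLMS,LMS}. They are constructed in Sect.~\ref{sec:gibbs}, after the description of the model in Sect.~\ref{sec:model} and of the results in Sect.~\ref{sec:results}. For linear friction the pair potential decays like $t^{-2}$. The central step, in Sect.~\ref{sec:two}, is a dichotomy for two independent paths: either their time averages differ by a definite amount, or the fields they generate differ by a square integrable function. We prove it by exchanging the two paths on an interval, and comparing the energy of this move with the entropy of its endpoints. That comparison goes back to Thouless \cite{T}; see \cite{SS,ACCN,Bh} for rigorous results on ferromagnets with this decay. Our version uses no correlation inequality and gives summability over all scales. The main results are deduced in Sect.~\ref{sec:proof}. Sect.~\ref{sec:classical} compares them with the classical picture and states what remains open.

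\section{Description of the model}\label{sec:model}

\subsection{The Hamiltonian}

Throughout, $n\geq3$, and $\rho_1\in C_0^\infty(\R^d)$, $\rho_2\in C_0^\infty(\R^n)$ are real and radial, with $\rho_1\neq0$. Let $\F$ be the bosonic Fock space over $\h=L^2(\R^{d+n},dx\,dk)$, with vacuum $\Omega$, and let $\mathcal H=L^2(\R^d,dq;\F)$. We put $\omega(k)=|k|$, $H_f=\mathrm d\Gamma(\omega)$ and
\[
\phi(f)=a^*(f)+a(f),\qquad U(f)=e^{a^*(f)-a(f)},\qquad e(f)=e^{a^*(f)}\Omega .
\]
We will use the standard bounds
\begin{gather}
\|\phi(f)\Phi\|\leq2\|\omega^{-1/2}f\|\,\|H_f^{1/2}\Phi\|+\|f\|\,\|\Phi\|,\label{eq:Ntau}\\
H_f+\phi(f)\geq-\|\omega^{-1/2}f\|^2.\label{eq:vH}
\end{gather}
The coupling is described by
\[
X(q)=\rho_1(\cdot-q)\in L^2(\R^d),\qquad g=\frac{\hat\rho_2}{\sqrt{2\omega}},\qquad v_q=X(q)\otimes g\in\h .
\]
The number $\kappa=\|\omega^{-1/2}v_q\|^2$ is finite and independent of $q$. With $H_p=-\Delta+V$ and $H_0=H_p+H_f$, we have $H=H_0+\phi(v_Q)$.

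\subsection{Coherent representations}

A \emph{shift} is a real function $z(x,k)$ such that $\omega^{1/2}z$ and $\omega z$ belong to $\h$. The substitution $a\mapsto a+z$ defines a coherent representation of the commutation relations (see e.g.\ \cite{DG,Pa}). In it, the Hamiltonian is the following operator on $\mathcal H$:
\begin{gather*}
H_z=H_p+F_z(Q),\\
F_z(q)=H_f+\phi(v_q+\omega z)+2\la v_q,z\ra+\|\omega^{1/2}z\|^2 .
\end{gather*}
Here $\la v_q,z\ra=\la\omega^{-1/2}v_q,\omega^{1/2}z\ra$. By \eqref{eq:vH}, $F_z(q)\geq-\kappa$.

Two shifts are \emph{equivalent} if $z-z'\in\h$. This is the condition for the two representations to be unitarily equivalent, and then $H_z=U(z-z')^*H_{z'}U(z-z')$. The shift $z=0$ gives the Fock representation and the operator $H$. For $\sigma>0$ we write $z^\sigma=z\one_{\omega>\sigma}\in\h$, and $\la\cdot,\cdot\ra_\sigma$ for the scalar product restricted to $\{\omega>\sigma\}$.

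\section{Main results}\label{sec:results}

\subsection{Selfadjointness and binding}

We always assume:
\begin{quote}
(V) $V\in L^1_{loc}(\R^d)$, and its negative part is form bounded with respect to $-\Delta$, with relative bound less than $1$.
\end{quote}
Then $H_p$ is defined as a form sum. By \eqref{eq:Ntau} and the Kato--Rellich theorem, each $H_z$ is selfadjoint on $\mathcal D(H_0)$ and bounded from below. Let $E=\inf\sigma(H)$ and
\[
\Sigma=\lim_{R\to\infty}\inf\{\la\Phi,H\Phi\ra:\ \|\Phi\|=1,\ \Phi(q)=0\text{ for }|q|<R\}.
\]
The binding condition is
\begin{quote}
(B) $E<\Sigma$.
\end{quote}
The following criterion, whose proof is that of \cite{GLL}, covers confining potentials as well as the attractive Coulomb potential in $\R^3$.

\begin{prop}\label{prop:bind}
If $\inf\sigma(H_p)<\liminf_{|q|\to\infty}V(q)$, then (B) holds.
\end{prop}

\pf Let $H^{\rm fr}$ be the Hamiltonian with $V=0$, and $E^{\rm fr}$ the bottom of its spectrum. Clearly $\Sigma\geq E^{\rm fr}+\liminf V$. Take a normalized $\Phi$ in the form domain of $H^{\rm fr}$, and a real normalized $\psi\in C_0^\infty(\R^d)$. Let $\Phi_y$ be obtained by translating both particle and field by $y\in\R^d$. Then $\int dy\,\|\psi\Phi_y\|^2=1$ and
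\[
\int dy\,\la\psi\Phi_y,H\psi\Phi_y\ra=\la\psi,H_p\psi\ra+\la\Phi,H^{\rm fr}\Phi\ra,
\]
since the cross term $\psi\nabla\psi\cdot\nabla\|\Phi(q-y)\|_\F^2$ has zero integral in $y$. Hence $E\leq E^{\rm fr}+\inf\sigma(H_p)$.\epf

We fix once and for all a strictly positive $\psi\in L^2(\R^d)$, and write $r_\Phi(q)=\|\Phi(q)\|_\F$.

\begin{lem}\label{lem:basic}
(i) For every shift, $\inf\sigma(H_z)=E$, and $E$ is in the support of the spectral measure of $\psi\otimes\Omega$. If $H_z$ has a ground state, it is unique up to a factor and not orthogonal to $\psi\otimes\Omega$.

(ii) Assume (B). If $\|\Phi_j\|=1$ and $\la\Phi_j,(H_{z_j}-E)\Phi_j\ra\to0$, then the sequences $r_{\Phi_j}$ and $\la\Omega,\Phi_j(\cdot)\ra_\F$ are relatively compact in $L^2(\R^d)$.

(iii) Assume (B). If $\Psi$ is a ground state of $H_z$, then $e^{\epsilon|Q|}\Psi\in\mathcal H$ for some $\epsilon>0$.
\end{lem}

\pf (i) The operator $H_{z^\sigma}$ is unitarily equivalent to $H$. By \eqref{eq:Ntau},
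\begin{equation}\label{eq:approx}
\pm(H_z-H_{z^\sigma})\leq\epsilon_\sigma(H_z+C),\qquad\lim_{\sigma\to0}\epsilon_\sigma=0 .
\end{equation}
Hence $\inf\sigma(H_z)=E$. Use the Schr\"odinger representation of $\F$ in which the $\phi(f)$, $f$ real, are multiplication operators. There $e^{-tH_0}$ is positivity improving and $H_z-H_0$ is a multiplication operator. So $e^{-tH_z}$ is positivity improving, and a ground state is unique and strictly positive \cite[Theorems XIII.44 and XIII.45]{RS}. The vectors $\Phi$ such that $|\Phi|\leq C\psi\otimes\Omega$ for some $C$ are dense, and satisfy $\|e^{-tH_z}\Phi\|\leq C\|e^{-tH_z}\psi\otimes\Omega\|$. This gives the statement on the support.

(ii) By (B) and the IMS formula, there are $\delta,C>0$ such that, for large $R$,
\begin{equation}\label{eq:ims}
H_z-E\geq\delta\one_{|Q|\geq2R}-CR^{-2}
\end{equation}
when $z=0$. This extends to $z\in\h$ by conjugation with $U(z)$, and to all shifts by \eqref{eq:approx}. Both sequences are therefore tight. They are bounded in $H^1$ because $H_z\geq H_p-\kappa$, and Rellich's theorem applies.

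(iii) Let $f=\min(e^{\epsilon|q|},m)$. Then $\la f\Psi,(H_z-E)f\Psi\ra=\||\nabla f|\Psi\|^2\leq\epsilon^2\|f\Psi\|^2$. If $\epsilon^2+CR^{-2}<\delta$, then \eqref{eq:ims} bounds $\|f\Psi\|$ uniformly in $m$.\epf

\subsection{Existence of a ground state}

Our main result is the following.

\begin{thm}\label{thm:exist}
Suppose $n\geq3$, (V) and (B). Then there is a shift $z$ such that $H_z$ has a ground state. If (IR) holds, one can take $z=0$.
\end{thm}

Call $z$ a \emph{ground shift} if $H_z$ has a normalized ground state $\Psi_z$. We attach to it the averaged form factor
\[
h_z=\la\Psi_z,X(Q)\Psi_z\ra=\rho_1*r_{\Psi_z}^2\in L^2(\R^d),
\]
which depends only on the class of $z$.

\begin{thm}\label{thm:class}
Suppose (V), and that (IR) fails, i.e.\ $n=3$ and $\hat\rho_2(0)\neq0$.
\begin{itemize}
\item[(i)] Every ground shift $z$ is equivalent to $-\eta(\omega)\,g/\omega$, for a bounded continuous $\eta:\,]0,\infty[\,\to L^2(\R^d)$ such that $\lim_{\omega\to0}\eta(\omega)=h_z$. Moreover $h_z\neq0$ and $z\notin\h$.
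\item[(ii)] Two inequivalent ground shifts satisfy $32\pi\hat\rho_2(0)^2\|h_z-h_{z'}\|_2^2\geq1$.
\item[(iii)] Under (B), there are finitely many classes of ground shifts. There is exactly one if $128\pi\hat\rho_2(0)^2\|\rho_1\|_2^2<1$.
\item[(iv)] There is an absolute constant $c_0>0$ with the following property. If (B) holds, $V$ is bounded from below and polynomially bounded, and $\hat\rho_2(0)^2\|\rho_1\|_2^2\leq c_0$, then $\eta$ can be taken constant, equal to $h_z$.
\end{itemize}
\end{thm}

\begin{cor}
Under (V) and (B), $H$ has a ground state in $\mathcal H$ if and only if (IR) holds.
\end{cor}

\section{Gibbs measures}\label{sec:gibbs}

\subsection{The Feynman--Kac formula}

Let $I=[a,b]$. Consider on $C(I,\R^d)$ the Wiener measure with generator $\Delta$ and Lebesgue initial distribution, and let $\W_I$ be its product with $e^{-\int_IV(q_t)dt}$. Under (V), this measure represents $e^{-|I|H_p}$ \cite[Sect.~6]{Si}. Fixing the endpoints, we write $\W_I=\int dx\,dy\,\W_I^{x,y}$. The mass $p_{|I|}(x,y)$ of $\W_I^{x,y}$ is positive and finite almost everywhere. The pair potential is
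\[
W(t)=\int dk\,g(k)^2e^{-\omega(k)|t|}\leq C(1+|t|)^{-2},
\]
and we abbreviate $X_t=X(q_t)$.

\begin{lem}\label{lem:fk}
Let $z$ be a shift. There are operators $K_I(q)$ on $\F$, with $\|K_I(q)\|\leq e^{\kappa|I|}$, such that
\[
\la\Phi',e^{-|I|H_z}\Phi\ra=\int\W_I(dq)\,\la\Phi'(q_b),K_I(q)\Phi(q_a)\ra .
\]
One has $K_{[b,c]}K_{[a,b]}=K_{[a,c]}$, and reversing the path gives the adjoint. Moreover $K_I(q)\Omega=e^{c_I}e(f_I)$, where
\begin{align*}
f_I={}&(e^{-|I|\omega}-1)z-\int_Idt\,e^{-(b-t)\omega}v_{q_t},\\
c_I={}&\frac12\iint_{I^2}ds\,dt\,W(t-s)\la X_s,X_t\ra\\
&-\int_Idt\,\la v_{q_t},(e^{-(t-a)\omega}+e^{-(b-t)\omega})z\ra-\la z,(1-e^{-|I|\omega})z\ra .
\end{align*}
\end{lem}

\pf The equation $\dot\Phi=-F_z(q_t)\Phi$ is solved by $\Phi=e^{c}e(y-z)$, with
\[
\dot y=-\omega y-v_{q_t},\qquad\dot c=-\la v_{q_t},y\ra+\la z,\dot y\ra ,
\]
understood in integrated form. Apply this to the step approximations of a continuous path. The ordered products $\prod_{j=1}^m e^{-|I|F_z(q_{t_j})/m}$ then converge on exponential vectors. Being bounded by $e^{\kappa|I|}$, they converge strongly, and we call the limit $K_I(q)$. The formula for $e^{-|I|H_z}$ follows from Trotter's formula and dominated convergence. Integrating the two equations from $y=z$, $c=0$ gives $f_I$ and $c_I$.\epf

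\subsection{The infinite time limit}

For a path $q\in C(\R,\R^d)$ let
\[
\mathcal U_I(q)=\frac12\iint_{\R^2\setminus(I^c)^2}ds\,dt\,W(t-s)\la X_s,X_t\ra ,
\]
which is a bounded function of $q$. Let $\gamma_I$ be the kernel that resamples $q|_I$ with probability proportional to $e^{\mathcal U_I}\W_I^{q_a,q_b}$. By a \emph{Gibbs measure} we mean a probability $\mu$ on $C(\R,\R^d)$ which is invariant under time translations and, for each $I$, has a marginal absolutely continuous with respect to $\W_I$ and satisfies $\mu\gamma_I=\mu$.

The fields generated by the past and by the future of a path are the shifts
\[
y^\pm(q)=-\frac g\omega\,\eta^\pm(\omega),\qquad\eta^\pm(\omega)=\omega\int_0^\infty dt\,e^{-\omega t}X_{\pm t}.
\]
Given a shift $z$, we put
\[
Z_T=\|e^{-TH_z}\psi\otimes\Omega\|^2,\qquad\Phi_T=Z_T^{-1/2}e^{-TH_z}\psi\otimes\Omega .
\]
By Lemma \ref{lem:basic}(i), $\la\Phi_T,(H_z-E)\Phi_T\ra\to0$. If $z$ is a ground shift, then $\Phi_T\to\Psi_z$ for a suitable choice of phase.

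\begin{prop}\label{prop:gibbs}
Suppose that (B) holds or that $z$ is a ground shift. There are a Gibbs measure $\mu_z$ and a sequence $T\to\infty$ along which the following holds. Let $\sigma>0$, $0\leq s<1$, and let $w\in\h$ be real and vanish on $\{\omega\leq\sigma\}$. Put $B=U(w)\Gamma(s\one_{\omega>\sigma}+\one_{\omega\leq\sigma})U(w)^*$. Then
\begin{equation}\label{eq:overlap}
\lim\,\la\Phi_T,B\Phi_T\ra=\mu_z\big[e^{-(1-s)\la y^+-z-w,\ y^--z-w\ra_\sigma}\big].
\end{equation}
If $z$ is a ground shift, $q_0$ has density $r_{\Psi_z}^2$ under $\mu_z$.
\end{prop}

\pf Define the probability
\[
\mu^T=Z_T^{-1}\psi(q_{-T})\psi(q_T)e^{c_{[-T,T]}}\W_{[-T,T]},
\]
and extend paths by constants outside $[-T,T]$. Under $\mu^T$, $q_0$ has density $r_{\Phi_T}^2$. By Lemma \ref{lem:fk}, the marginal of $\mu^T$ on $I=[a,b]$ has density $\la\Phi_{T,-b}(q_b),K_I\Phi_{T,a}(q_a)\ra$ with respect to $\W_I$, where $\Phi_{T,a}=Z_T^{-1/2}e^{-(T+a)H_z}\psi\otimes\Omega$. By Lemma \ref{lem:basic}(i) and the spectral theorem, $\|\Phi_{T,a}-e^{-aE}\Phi_T\|\to0$ for every real $a$. Up to an error tending to zero in $L^1(\W_I)$, this density is thus
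\begin{equation}\label{eq:dens}
e^{|I|E}\la\Phi_T(q_b),K_I(q)\Phi_T(q_a)\ra .
\end{equation}

Under either hypothesis, $r_{\Phi_T}$ converges in $L^2$ along a subsequence. We may then assume $r_{\Phi_T}\leq r\in L^2$. So \eqref{eq:dens} is dominated by $C_Ir(q_a)r(q_b)\in L^1(\W_I)$. Weak compactness in $L^1$, a diagonal extraction and Kolmogorov's theorem give a probability $\mu_z$ with absolutely continuous marginals. It satisfies $\mu^T[F]\to\mu_z[F]$ for each bounded measurable $F$ depending on a bounded time interval, and hence for uniform limits of such $F$. It is translation invariant because \eqref{eq:dens} is covariant.

The measure $\mu^T$ is invariant under a kernel $\gamma_I^T$, in which $\mathcal U_I$ is replaced by the terms of $c_{[-T,T]}$ that involve $q|_I$. These converge uniformly to $\mathcal U_I$, because $W\in L^1$ and $\|e^{-t\omega}\omega^{-1/2}v_0\|\to0$ as $t\to\infty$. For $F$ as above, $\gamma_I^TF\to\gamma_IF$ uniformly, so $\mu_z\gamma_I=\mu_z$.

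Finally, let $f^\pm=(e^{-T\omega}-1)z-\int_0^Tdt\,e^{-t\omega}v_{q_{\pm t}}$. By Lemma \ref{lem:fk},
\[
\la\Phi_T,B\Phi_T\ra=\mu^T\Big[\frac{\la e(f^+),Be(f^-)\ra}{\la e(f^+),e(f^-)\ra}\Big]=\mu^T\big[e^{-(1-s)\la f^+-w,f^--w\ra_\sigma}\big],
\]
since $U(w)^*e(f)$ is a multiple of $e(f-w)$. On $\{\omega>\sigma\}$, $f^\pm$ is bounded in norm and converges to $y^\pm-z$, uniformly in the path. This gives \eqref{eq:overlap}.\epf

\begin{lem}\label{lem:field}
Let $\mu$ be a Gibbs measure. For $\mu$-almost every $q$, the limit $h(q)=\lim_{t\to\infty}t^{-1}\int_0^tX_{-s}\,ds$ exists, $\eta^-(\omega)\to h(q)$ as $\omega\to0$, and $y^+-y^-\in\h$. Moreover $\mu[h]=\mu[X_0]$.
\end{lem}

\pf The claims on $h$ follow from the ergodic theorem and Abel summation. Under (IR), $y^\pm\in\h$. Otherwise $n=3$. Let $\nu$ be the spectral measure of the stationary process $X_t$, of mass $\|\rho_1\|_2^2$. Then
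\[
\mu\big[\|y^+-y^-\|^2\big]=2\pi\int_0^\infty\frac{d\omega}\omega\,\hat\rho_2(\omega)^2\int d\nu(\lambda)\,\frac{4\omega^2\lambda^2}{(\omega^2+\lambda^2)^2}\leq4\pi\|\hat\rho_2\|_\infty^2\|\rho_1\|_2^2 .
\]
\epf

\section{Comparison of two paths}\label{sec:two}

We first prove a dichotomy for stationary sequences whose sign can be reversed on an interval at a controlled cost. We then apply it to the difference of two paths.

\subsection{Discrete models}\label{ssec:disc}

\subsubsection{Description}

Let $(D_t,\zeta_t)_{t\in\Z}$ be a stationary sequence. The $D_t$ take values in a separable real Hilbert space and satisfy $|D_t|\leq M$, where $M>0$, and $0\leq\zeta_t<\infty$. Define $S$ by $S_0=0$, $S_{t+1}-S_t=D_t$, and put
\[
A(s,t)=\frac{S_t-S_s}{t-s},\qquad u_j(t)=A(t-2^j,t),\qquad Y_m(t)=\sum_{0\leq j<m}|u_j(t)|^2 .
\]
When the argument $t$ is omitted, it is $0$. By the ergodic theorem, $A(0,r)$ has almost surely the same limit $D_\infty$ for $r\to+\infty$ and $r\to-\infty$. We assume, for some $\alpha>0$:
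\begin{quote}
(F) For all $s,t$ with $t\geq s+2$, there is a random sequence $D^{s,t}$, defined on an extension of the probability space and bounded by $M$, such that $D^{s,t}_r=-D_r$ for $s<r<t$, $D^{s,t}_r=D_r$ for $r\notin[s,t]$, and
\[
\E\big[F(D^{s,t})\,e^{-\zeta_s-\zeta_t-\alpha Y_m(s)-\alpha Y_m(t)}\big]\leq\E[F(D)]
\]
for all measurable $F\geq0$ and all $m$ with $2^m\geq t-s$.
\end{quote}

\begin{thm}\label{thm:disc}
Assume (F).

(i) Almost surely, either $\alpha|D_\infty|^2\geq1/8$ or $Y_\infty<\infty$.

(ii) There is an absolute constant $c_1>0$ such that $\E Y_\infty<\infty$ whenever $\alpha M^2\leq c_1$ and $\E\zeta_0<\infty$.
\end{thm}

The idea is that the increments of $u_j$ are square summable. So $Y_\infty$ can be infinite only if $u_j$ stays nearly constant over many scales. If $u_j$ is small, this offers so many cheap places at which to reverse the sign that it must be improbable. In Sect.~\ref{ssec:disc}, $C$ denotes absolute constants.

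\subsubsection{Oscillation estimates}

Let
\[
\beta_i(t)=2^{-i}\inf_\lambda\max_{|r-t|\leq2^i}|S_r-\lambda(r)|,
\]
the infimum being over affine functions $\lambda$. From the definition,
\begin{align}
\beta_i(t)&\leq2\beta_{i+1}(0)&&\text{if }|t|\leq2^i,\label{eq:beta1}\\
|A(t,t+r)-u_i(t)|&\leq8\beta_{i+1}(t)&&\text{if }2^i\leq|r|\leq2^{i+1}.\label{eq:beta2}
\end{align}
We also set $c_j=\E|u_j|^2$ and
\[
b_i=\sum_{j=0}^i2^{-(i-j)/2}(c_j-c_{j+1}),\qquad O_{j,L}=\max_{2^j\leq|r|\leq2^{j+L}}|A(0,r)-u_j| .
\]
The next lemma belongs to the known oscillation inequalities for ergodic averages \cite{JKRW}. We prove the form that we need.

\begin{lem}\label{lem:osc}
The sequence $c_j$ is nonincreasing, and for $L\geq1$
\[
\sum_ib_i\leq CM^2,\qquad\E\beta_i^2\leq Cb_i,\qquad\E O_{j,L}^2\leq C\sum_{i=j}^{j+L}b_i .
\]
\end{lem}

\pf By the parallelogram law, $\E|u_j(2^j)-u_j(0)|^2=4(c_j-c_{j+1})$. This gives monotonicity, and the first bound follows.

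On $[-2^i,2^i]$, consider the piecewise affine interpolations of $S$ with meshes $2^j$ and $2^{j+1}$, where $j\leq i$. They differ by at most $2^{j-1}\max_x|u_j(x+2^j)-u_j(x)|$, where $x$ runs over $2^{i-j}$ midpoints. Bounding the maximum by the $\ell^2$ sum and adding over $j$, we get
\[
(\E\beta_i^2)^{1/2}\leq\sum_{j\leq i}2^{-(i-j)/2}(c_j-c_{j+1})^{1/2}.
\]
The Cauchy--Schwarz inequality gives the second bound.

For the third, let $f_r=|u_j(r2^j)-A(0,2^{j+L+1})|$ for $1\leq r\leq2^{L+1}$, and $f_r=0$ otherwise. Then $\E\sum_rf_r^2=2^{L+1}(c_j-c_{j+L+1})$. For $2^L<r\leq2^{L+1}$, the quantity $\max_{j\leq i\leq j+L}|u_i(r2^j)-u_j(r2^j)|$ is at most twice the one-sided Hardy--Littlewood maximal function of $f$ at $r$. The maximal inequality in $\ell^2$ and stationarity yield
\[
\E\max_{j\leq i\leq j+L}|u_i-u_j|^2\leq C(c_j-c_{j+L+1})\leq C\sum_{i=j}^{j+L}b_i .
\]
By \eqref{eq:beta2}, $O_{j,L}$ exceeds this maximum by at most $8\max_{j<i\leq j+L}\beta_i$.\epf

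\subsubsection{The energy-entropy estimate}

Let $j\geq0$ and $l\geq5$. We say that $t$ is \emph{$(j,l)$-good} if
\begin{gather*}
\zeta_t+\alpha Y_{j+l}(t)\leq l/8,\qquad|u_j(t)|\geq20M2^{-j},\\
|A(t,t+r)-u_j(t)|\leq|u_j(t)|/10\quad\text{for }2^j\leq|r|\leq2^{j+l}.
\end{gather*}

\begin{lem}\label{lem:peierls}
Let $N=2^{j+l}$ and $\tau=2^{-\lfloor l/5\rfloor}$. Let $G$ be the set of $(j,l)$-good points in $[0,N[$. Then
\[
\E\Big[\one_{|G|\geq\tau N}\,\frac1N\sum_{t\in G}|u_j(t)|^2\Big]\leq C2^{-l/2}\,b_{j+l+1}.
\]
\end{lem}

\pf Put $R=2^j$, $\ell=\tau N/4\geq4R$ and $\beta=\beta_{j+l+1}(0)$. Given any sequence, with averages $A$, call $s$ a \emph{kink} of it if $u:=A(s-R,s)\neq0$ and
\[
|A(s-r,s)-u|\leq|u|/5,\qquad|A(s,s+r)+u|\leq|u|/5\qquad(R\leq r\leq\ell).
\]
We need two properties of kinks.

First, two kinks $s<s'$, with vectors $u$ and $u'$, cannot be at a distance $r\in[R,\ell/2]$. Indeed, looking at $A(s,s')$ gives $\frac45|u'|\leq\frac65|u|$. On the other hand, $A(s,s+2r)=\frac12\big(A(s,s')+A(s',s'+r)\big)$ gives $\frac45|u|\leq\frac15|u'|$, a contradiction. So any $\ell/2$ consecutive integers contain at most $R$ kinks, and $[0,N[$ contains at most $8R/\tau$.

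Second, a kink $s\in[0,N[$ satisfies
\[
\tfrac85\ell|u|\leq|S_{s+\ell}-2S_s+S_{s-\ell}|\leq8N\beta,
\]
so that $|u|\leq20\beta/\tau$.

Now let $s,t\in G$ with $t-s>\ell$. Changing one term of the sequence changes an average of length at least $R$ by at most $2M/R$. This is at most $|u_j(s)|/10$, and at most $|u_j(t)|/10$. Hence $s$ and $t$ are kinks of $D^{s,t}$, with vectors $u_j(s)$ and $-u_j(t)$. The weight in (F), with $m=j+l$, is at least $e^{-l/4}$. Applying (F) to $F=\beta^2\one_{\{s,t\text{ are kinks}\}}$, we obtain
\[
\E\big[(|u_j(s)|^2+|u_j(t)|^2)\one_{s,t\in G}\big]\leq C\tau^{-2}e^{l/4}\,\E\big[\beta^2\one_{\{s,t\text{ are kinks of }D\}}\big].
\]
If $|G|\geq4\ell$, each point of $G$ is at distance more than $\ell$ from at least $\ell$ others. Summing over the pairs, we bound the left-hand side of the lemma by
\[
\frac C{N\ell}\,\tau^{-2}e^{l/4}\Big(\frac{8R}\tau\Big)^2\E\beta^2\leq C\tau^{-5}e^{l/4}4^{-l}b_{j+l+1}.
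\]
Since $\tau^{-5}\leq2^l$ and $e^{1/4}<\sqrt2$, the result follows.\epf

\begin{lem}\label{lem:scale}
For $j\geq0$ and $L\geq21$, let $\mathcal A_{j,L}$ be the event
\[
D_\infty=0,\qquad\zeta_0+\alpha Y_j\leq L/16,\qquad\sup_{i\geq j}\alpha|u_i|^2\leq1/16 .
\]
There are $\epsilon_j\geq0$, independent of $L$, such that $\sum_j\epsilon_j\leq CM^2$ and
\[
\E\big[|u_j|^2\one_{\mathcal A_{j,L}}\big]\leq\epsilon_j+C\sum_{i=j}^{j+L}b_i .
\]
\end{lem}

\pf The event $|u_j|<20M2^{-j}$ contributes at most $400M^24^{-j}$. The event $O_{j,L}>|u_j|/20$ contributes at most $400\,\E O_{j,L}^2$, which is bounded by Lemma \ref{lem:osc}.

Suppose that $\mathcal A_{j,L}$ holds and that neither of these events does. Note that $\sum_{l\geq L}l^{-2}<1/20$. If we had $8\beta_{j+l+1}\leq|u_j|/l^2$ for all $l\geq L$, then \eqref{eq:beta2} would give $|u_i-u_j|\leq|u_j|/10$ for all $i\geq j$. This is impossible, as $u_i\to0$ and $u_j\neq0$. Let $l\geq L$ be the first index for which the inequality fails. Again by \eqref{eq:beta2}, $|A(0,r)-u_j|\leq|u_j|/10$ for $2^j\leq|r|\leq2^{j+l}$. Moreover $\zeta_0+\alpha Y_{j+l}\leq(L+l)/16\leq l/8$. So $0$ is $(j,l)$-good, and $|u_j|^2\leq\sum_{l\geq L}w_l(0)$, where
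\[
w_l(t)=|u_j(t)|^2\,\one_{\{t\text{ is }(j,l)\text{-good}\}}\,\one_{\{|u_j(t)|\leq8l^2\beta_{j+l+1}(t)\}} .
\]
By stationarity, $\E w_l(0)=\E N^{-1}\sum_{0\leq t<N}w_l(t)$, with $N=2^{j+l}$. When $|G|<\tau N$, this average is at most $C\tau l^4\beta_{j+l+2}(0)^2$, by \eqref{eq:beta1}. When $|G|\geq\tau N$, we use Lemma \ref{lem:peierls}. Since $b_i\leq\sqrt2\,b_{i+1}$, we get $\E w_l(0)\leq Cl^42^{-l/5}b_{j+l+2}$. We can therefore take
\[
\epsilon_j=400M^24^{-j}+C\sum_{l\geq21}l^42^{-l/5}b_{j+l+2}.
\]
\epf

\pfof{Theorem \ref{thm:disc}} (i) For fixed $j$, stationarity and Lemma \ref{lem:peierls} give
\[
\E\big[|u_j|^2\one_{\{0\text{ is }(j,l)\text{-good}\}}\big]\leq\tau M^2+C2^{-l/2}M^2,
\]
which tends to zero as $l\to\infty$. On the event $0<\alpha|D_\infty|^2<1/8$, we have $Y_m/m\to|D_\infty|^2$, so there is a $j$ such that $0$ is $(j,l)$-good for all large $l$. By Fatou's lemma, this event has probability zero.

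It remains to treat $\{D_\infty=0\}$. Let $L\geq21$ and $y=L/(32\alpha)$. Let $\mathcal Z_L$ be the event
\[
D_\infty=0,\qquad\zeta_0\leq L/32,\qquad Y_L\leq y/2,\qquad\sup_{i\geq L}\alpha|u_i|^2\leq1/16 .
\]
On $\{D_\infty=0\}$ we have $u_i\to0$ and $Y_L/L\to0$. Hence $\P(\{D_\infty=0\}\setminus\mathcal Z_L)\to0$ as $L\to\infty$. For $j\geq L$, the event $\mathcal Z_L\cap\{Y_j\leq y\}$ is contained in $\mathcal A_{j,L}$. On $\mathcal Z_L\cap\{Y_\infty=\infty\}$, we have $\sum_{j\geq L}|u_j|^2\one_{Y_j\leq y}\geq y/2$. By Lemma \ref{lem:scale},
\[
\frac L{64\alpha}\,\P(\mathcal Z_L\cap\{Y_\infty=\infty\})\leq CM^2+C(L+1)\sum_{i\geq L}b_i .
\]
We divide by $L$ and let $L\to\infty$. This gives $\P(D_\infty=0,\ Y_\infty=\infty)=0$.

(ii) Suppose $\theta:=32\alpha M^2\leq1$. By (i), $D_\infty=0$ almost surely. Let $L_j=21+\lceil\theta j\rceil$. Since $\alpha Y_j\leq\theta j/32$, the event $\mathcal A_{j,L_j}$ contains $\{\zeta_0\leq\theta j/32\}$, up to a null set. Also $\sum_j\P(\zeta_0>\theta j/32)<\infty$. For given $i$ and $J$, at most $\theta\min(i,J)+23$ indices $j\leq J$ satisfy $j\leq i\leq j+L_j$. Summing Lemma \ref{lem:scale} over $j\leq J$, we find a finite $K$, independent of $J$, such that
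\[
\sum_{j\leq J}c_j\leq K+C\theta\sum_i\min(i,J)\,b_i .
\]
The last sum is at most $C\sum_j(\min(j,J)+1)(c_j-c_{j+1})\leq C\sum_{j\leq J}c_j$. If $\theta$ is smaller than an absolute constant, we conclude that $\E Y_\infty=\sum_jc_j<\infty$.\epf

\subsection{Continuous models}

We now suppose that (IR) fails, and set $\alpha=4\pi\hat\rho_2(0)^2$. Then, for $t\geq0$,
\begin{equation}\label{eq:W}
W(t)=2\pi\int_0^\infty d\omega\,\omega\,\hat\rho_2(\omega)^2e^{-\omega t}=\frac\alpha{2(1+t)^2}+O\big((1+t)^{-3}\big).
\end{equation}
Let $q$ and $q'$ be independent paths, distributed according to two Gibbs measures. With $p=p_1$, define
\[
\xi_t=\frac{p(q_t,q'_{t+1})\,p(q'_t,q_{t+1})}{p(q_t,q_{t+1})\,p(q'_t,q'_{t+1})}.
\]
The marginals being absolutely continuous, $0<\xi_t<\infty$ almost surely.

\begin{prop}\label{prop:two}
(i) Almost surely, either $\alpha\|h(q)-h(q')\|_2^2\geq1/8$ or $y^-(q)-y^-(q')\in\h$.

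(ii) If $4\alpha\|\rho_1\|_2^2\leq c_1$ and $\E(\log\xi_0)_-<\infty$, then $\E\|y^-(q)-y^-(q')\|^2<\infty$.
\end{prop}

\pf Let $\delta_u=X(q_u)-X(q'_u)$, $D_t=\int_t^{t+1}\delta_u\,du$ and $M=2\|\rho_1\|_2$. Then $D_\infty=h(q)-h(q')$. We write $|\cdot|$ for the norm of $L^2(\R^d)$. The constants below depend only on $\rho_1$ and $\rho_2$. Our task is to verify (F).

\emph{The exchange.} Let $t\geq s+2$ be integers and $I=[s,t+1]$. Define $(\tilde q,\tilde q')$ to be $(q,q')$ outside $I$ and $(q',q)$ on $[s+1,t]$. On the two remaining unit intervals, join the endpoints by independent bridges with laws $\W^{x,y}/p(x,y)$. Let $D^{s,t}$ be the sequence associated with $(\tilde q,\tilde q')$. It has the form required in (F).

Given the paths outside $I$, the law of $(q,q')$ is proportional to $e^{\mathcal U}\Pi$, where
\[
\mathcal U=\mathcal U_I(q)+\mathcal U_I(q'),\qquad\Pi=\W_I^{q_s,q_{t+1}}\otimes\W_I^{q'_s,q'_{t+1}} .
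\]
By the Markov property, $\Pi$ is the product of $\W_{[s+1,t]}\otimes\W_{[s+1,t]}$, of the four kernels $p$ in the denominators of $\xi_s$ and $\xi_t$, and of four normalized bridges. Multiplying by $\xi_s\xi_t$ replaces these kernels by those of the numerators. So the exchange carries $\xi_s\xi_t\Pi$ to $\Pi$. If $\tilde{\mathcal U}$ is the value of $\mathcal U$ after the exchange, it follows that
\begin{equation}\label{eq:swap}
\E\big[F(D^{s,t})\,\xi_s\xi_t\,e^{\tilde{\mathcal U}-\mathcal U}\big]=\E[F(D)].
\end{equation}

\emph{Its cost.} Since $W\in L^1$, modifying the paths on two unit intervals changes $\mathcal U$ by a bounded amount. Hence
\[
\tilde{\mathcal U}-\mathcal U\geq-C-\int_{[s,t]}du\int_{[s,t]^c}du'\,W(u-u')\la\delta_u,\delta_{u'}\ra .
\]
Let $T=t-s\leq2^m$, and consider the part $u'<s$ of the integral. By \eqref{eq:W}, we make a bounded error if we restrict it to $u'>s-T$ and replace $W$ by $\frac\alpha2(1+|\cdot|)^{-2}$. Put $P_\pm(x)=\int_0^{\min(x,T)}\delta_{s\pm u}\,du$. After two integrations by parts, what remains is
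\[
3\alpha\int_0^\infty\!\!\int_0^\infty dx\,dx'\,\frac{\la P_-(x),P_+(x')\ra}{(1+x+x')^4}\leq\frac\alpha4\sum_\pm\int_0^\infty dx\,\frac{|P_\pm(x)|^2}{x(1+x)^2}.
\]
Here we used $2|P_-(x)||P_+(x')|\leq\frac{x'}x|P_-(x)|^2+\frac x{x'}|P_+(x')|^2$. The ranges $x\leq1$ and $x\geq T$ give bounded contributions. For $2^j\leq x\leq\min(2^{j+1},T)$, \eqref{eq:beta2} gives
\begin{equation}\label{eq:P}
|P_\pm(x)|/x\leq|u_j(s)|+8\beta_{j+1}(s)+M2^{-j}.
\end{equation}
The part $u'<s$ is therefore at most $\alpha Y_m(s)+C\big(1+\sum_j\beta_j(s)^2\big)$. The part $u'>t$ has the same bound, with $t$ in place of $s$. By \eqref{eq:swap}, (F) holds with
\[
\zeta_t=(\log\xi_t)_-+C\Big(1+\sum_j\beta_j(t)^2\Big).
\]
The sum has finite expectation by Lemma \ref{lem:osc}, whose proof does not use (F).

\emph{Conclusion.} Let $\bar\delta(x)=x^{-1}\int_0^x\delta_{-u}\,du$. The difference of the two functions $\eta^-(\omega)$ is the average of $\bar\delta$ for the probability $\omega^2xe^{-\omega x}dx$. By Jensen's inequality, and the same estimate as \eqref{eq:P},
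\[
\|y^-(q)-y^-(q')\|^2\leq\int_0^\infty dx\,xW(x)|\bar\delta(x)|^2\leq C\Big(1+Y_\infty+\sum_j\beta_j^2\Big).
\]
Both statements now follow from Theorem \ref{thm:disc}.\epf

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Let $\mu=\mu_0$ and $\Phi_T$ be given by Proposition \ref{prop:gibbs} for the shift $0$. We first choose a shift $z$ such that
\begin{equation}\label{eq:atom}
\mu(y^+-z\in\h\ \text{and}\ y^--z\in\h)>0 .
\end{equation}
Under (IR), $z=0$ will do. Otherwise, since $L^2(\R^d)$ is separable, the event $\alpha\|h(q)-h(q')\|_2^2<1/8$ has positive probability under $\mu\otimes\mu$. By Proposition \ref{prop:two} and Fubini's theorem, there is a path $q'$ such that $y^-(q)-y^-(q')\in\h$ for a set of $q$ of positive measure. By Lemma \ref{lem:field}, $z=y^-(q')$ satisfies \eqref{eq:atom}.

Choose $K$ such that $c:=e^{-K^2}\mu(\max_\pm\|y^\pm-z\|\leq K)>0$. We apply \eqref{eq:overlap}, for the shift $0$, with $s=0$ and $w=z^\sigma$. Its right-hand side is at least $c$. So for each $\sigma>0$ we can take $T$ so large that $\Theta=U(z^\sigma)^*\Phi_T$ satisfies
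\[
\la\Theta,\Gamma(\one_{\omega\leq\sigma})\Theta\ra\geq c/2,\qquad\la\Theta,(H_{z^\sigma}-E)\Theta\ra\leq\sigma .
\]

We now remove the soft bosons from $\Theta$. Factor $\F=\F_>\otimes\F_\leq$ according to whether $\omega>\sigma$ or $\omega\leq\sigma$. Then
\[
H_{z^\sigma}=H^>\otimes\one+\mathrm d\Gamma(\omega\one_{\omega\leq\sigma})+\phi(v_Q\one_{\omega\leq\sigma}),
\]
where $H^>$ acts on $L^2(\R^d;\F_>)$. By \eqref{eq:vH}, the sum of the last two terms is at least $-\|\omega^{-1/2}v_0\one_{\omega\leq\sigma}\|^2$. Expand $\Theta=\sum_i\Theta_i\otimes e_i$ in an orthonormal basis of $\F_\leq$, and let $\hat\Theta_i=\Theta_i\otimes\Omega_\leq$. The expectation of $H_z$ in $\hat\Theta_i$ is that of
\[
H^>+2\la v_Q,z-z^\sigma\ra+\|\omega^{1/2}(z-z^\sigma)\|^2
\]
in $\Theta_i$. Let $P_\Omega$ be the projection on $L^2(\R^d)\otimes\Omega$. We obtain
\[
\sum_i\|\hat\Theta_i\|^2=1,\qquad\sum_i\|P_\Omega\hat\Theta_i\|^2\geq\frac c2,\qquad\sum_i\la\hat\Theta_i,(H_z-E)\hat\Theta_i\ra\leq\epsilon_\sigma,
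\]
where $0<\epsilon_\sigma\to0$ as $\sigma\to0$. Some nonzero $\hat\Theta_i$ must then satisfy
\[
\|P_\Omega\hat\Theta_i\|^2\geq\frac c4\|\hat\Theta_i\|^2+\frac c{4\epsilon_\sigma}\la\hat\Theta_i,(H_z-E)\hat\Theta_i\ra .
\]
Normalizing it, we get a unit vector $\Xi_\sigma$ with
\[
\|P_\Omega\Xi_\sigma\|^2\geq c/4,\qquad\|(H_z-E)^{1/2}\Xi_\sigma\|^2\leq4\epsilon_\sigma/c .
\]
Along a sequence $\sigma\to0$, $\Xi_\sigma$ converges weakly to some $\Psi$, and $(H_z-E)^{1/2}\Psi=0$. By Lemma \ref{lem:basic}(ii), $P_\Omega\Xi_\sigma$ converges in norm. Hence $\Psi\neq0$, and $\Psi$ is a ground state of $H_z$.\epf

\subsection{Proof of Theorem \ref{thm:class}}

Let $z$ be a ground shift. We first show that
\begin{equation}\label{eq:sector}
y^--z\in\h\qquad\mu_z\text{-almost surely.}
\end{equation}
Let $G_\sigma=e^{-\la y^+-z,y^--z\ra_\sigma}$. By \eqref{eq:overlap} with $w=0$,
\[
\mu_z[G_\sigma]\leq1,\qquad\mu_z[G_\sigma^{1-s}]\geq\la\Psi_z,\Gamma(s)\Psi_z\ra\qquad(0<s<1).
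\]
Let $\mathcal N$ be the event $y^--z\notin\h$. Since $y^+-y^-\in\h$, we have $G_\sigma\to0$ almost surely on $\mathcal N$ as $\sigma\to0$. The functions $G_\sigma^{1-s}$ are bounded in $L^{1/(1-s)}$, hence uniformly integrable, so $\mu_z[G_\sigma^{1-s}\one_{\mathcal N}]\to0$. H\"older's inequality on $\mathcal N^c$ then gives $\la\Psi_z,\Gamma(s)\Psi_z\ra\leq\mu_z(\mathcal N^c)^s$. Letting $s\to1$ proves \eqref{eq:sector}.

(i) Since (IR) fails, $g/\omega$ is not square integrable near $k=0$. So if $\eta(\omega)g/\omega\in\h$ and $\eta$ has a limit at $0$, this limit is zero. By \eqref{eq:sector} and Lemma \ref{lem:field}, $h(q)$ is therefore almost surely constant. Its value is $\mu_z[X_0]=h_z$, and we take for $\eta$ the function $\eta^-$ of a typical path. The Fourier transform of $r_{\Psi_z}^2$ does not vanish near the origin. The function $\hat\rho_1$ is analytic and nonzero, so it vanishes only on a null set. Hence $h_z\neq0$, and consequently $z\notin\h$.

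(ii) Apply Proposition \ref{prop:two}(i) to $\mu_z\otimes\mu_{z'}$. If $8\alpha\|h_z-h_{z'}\|_2^2<1$, then \eqref{eq:sector} gives $z-z'\in\h$.

(iii) By Lemma \ref{lem:basic}(ii), the functions $r_{\Psi_z}^2$ form a relatively compact subset of $L^1$. So the $h_z$ form a relatively compact subset of $L^2$. By (ii), there are finitely many classes, and by Theorem \ref{thm:exist} there is at least one. Uniqueness follows from (ii) and $\|h_z-h_{z'}\|_2\leq2\|\rho_1\|_2$.

(iv) Let $-C\leq V(q)\leq C(1+|q|)^m$. Then $p\leq C$, and Jensen's inequality for the Brownian bridge gives $-\log p(x,y)\leq C(1+|x|+|y|)^{m+2}$. By Lemma \ref{lem:basic}(iii), $(\log\xi_0)_-$ is integrable under $\mu_z\otimes\mu_z$. Take $c_0=c_1/(16\pi)$. Since $\mu_z[\eta^-(\omega)]=h_z$ for each $\omega$, Proposition \ref{prop:two}(ii) gives
\[
\mu_z\big[\|y^-+h_z\,g/\omega\|^2\big]=\tfrac12\,\E\|y^-(q)-y^-(q')\|^2<\infty .
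\]
Together with \eqref{eq:sector}, this shows that $z$ is equivalent to $-h_z\,g/\omega$.\epf

\section{Comparison with the classical picture}\label{sec:classical}

A classical particle at rest at $q_0$ carries the static field $-X(q_0)g/\omega$. This is the shift considered in \cite[Sect.~6]{B}. For linear friction it is never a ground shift. Indeed, by Theorem \ref{thm:class}(i) this would force $h_z=X(q_0)$, whereas $\|\rho_1*r^2\|_2<\|\rho_1\|_2$ for every probability density $r^2$. The slow modes of the membranes see the form factor averaged over the quantum fluctuations of the particle. The right representation thus depends on $V$ and on the coupling, through the ground state that it carries.

Two questions remain open. At strong friction we identify the shift only to leading order, and we do not know whether $\eta$ can always be taken constant. This amounts to the convergence of $\int_0^1\|\eta(\omega)-h_z\|_2^2\,d\omega/\omega$. Also, by analogy with the spin-boson model \cite{Sp}, one expects two classes of ground shifts for a symmetric double well at strong friction. We have not proved that more than one class occurs, and the constant in Theorem \ref{thm:class}(ii) has not been optimized.

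\end{document}
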